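\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\defn}[1]{\textbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On Eigenvalue Bounds for Graphs with Sublinear Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how well spectral partitioning performs on a graph that is only known to have small separators. Let $G$ have $n$ vertices and maximum degree $\Delta$, and suppose that each $m$-vertex subgraph has a balanced separator of size $O(m^{1-1/d})$. We prove that
\[
\lambda_k(L_G)\lesssim\Delta\Bigl(\frac kn\Bigr)^{\frac2{d+1}}\Bigl(\log\frac nk\Bigr)^{\frac{d-1}{d+1}}\Bigl(\log\log\frac nk\Bigr)^3,
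\]
and that the first two exponents are optimal for every real $d>1$ and every $k\ge2$. Reweighted eigenvalues satisfy the same bound without $\Delta$. For bounded-degree graphs with square-root separators, it follows that spectral partitioning cuts $n^{2/3}(\log n)^{1/6+o(1)}$ edges in the worst case. This closes the gap between the $n^{2/3}$ example of Guattery and Miller and the $n^{3/4}$ guarantee of Cheeger's inequality.

These bounds come from a reverse Cheeger inequality that holds in every graph. Up to $\log\log n$ factors, a graph with reweighted spectral gap $\lambda$ has a subgraph with vertex expansion at least $\sqrt{\lambda/\log n}$ and treewidth at least $\lambda n$. The proof builds a multicommodity flow from the heat equation and rounds it to a subgraph.
\end{abstract}

\section{Introduction}

Spectral partitioning sorts the vertices of a graph $G$ by a second eigenvector of its Laplacian $L_G$. The prefixes $S$ of this order are the \defn{sweep cuts}, and the method returns the one of smallest \defn{ratio} $|E(S,V\setminus S)|/\min\{|S|,|V\setminus S|\}$. If $G$ has maximum degree $\Delta$, this ratio is at most $\sqrt{2\Delta\lambda_2(L_G)}$ (see \cite{ST}). Guarantees for the method therefore come from upper bounds on eigenvalues.

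We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ for $a=\Theta(b)$. We use $\log x$ to mean $\max\{1,\ln x\}$.

Spielman and Teng \cite{ST} bounded $\lambda_2$ for planar graphs and well-shaped meshes. Later work treated bounded genus, excluded minors, and higher eigenvalues \cite{Kel,BLR,KLPT}. Recently, Kolbe and Spalding-Jamieson \cite{KS} obtained optimal bounds for genus $g$ and nearly optimal bounds for $K_h$-minor-free graphs. Each of these classes was already known to have small separators. However, none of the eigenvalue bounds is deduced from that fact, and each proof returns to the geometry or the excluded minors of the class.

\begin{definition}
A \defn{balanced separator} of an $m$-vertex graph is a vertex set whose deletion leaves components with at most $\frac23m$ vertices. For reals $\sigma,d\ge1$, a graph is \defn{$(\sigma,d)$-separable} if each of its $m$-vertex subgraphs, for every $m$, has a balanced separator of size at most $\sigma m^{1-1/d}$.
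\end{definition}

Minor-free graphs have $d=2$ (see \cite{Lin,CLS} for the optimal order of $\sigma$), and well-shaped meshes in $\RR^d$ have parameter $d$. A class is $(\sigma,d)$-separable for some $\sigma$ and $d$ exactly when it has polynomial expansion \cite{DN16}. In statements about separable graphs, implied constants may depend on $\sigma$ and $d$.

For bounded degree, the easy direction of Cheeger's inequality gives $\lambda_2(L_G)\lesssim n^{-1/d}$, and we know of no better exponent in the literature. Biswal, Lee, and Rao \cite{BLR} bound $\lambda_2$ in terms of shallow clique minors, but passing from separators to clique minors does not improve this exponent. In the other direction, the tree-cross-path graph of Guattery and Miller \cite{GM} has $d=2$ and $\lambda_2\asymp n^{-2/3}$. This leaves two questions:
\begin{enumerate}
\item What do small separators alone imply about eigenvalues?
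\item When the spectral gap of a graph is large, what subgraph is responsible?
\end{enumerate}
We answer both up to $\log\log$ factors. As in \cite{KS}, we work with the reweighted eigenvalues of Kwok, Lau, and Tung.

\begin{definition}[\cite{KLT}]
Let $\pi$ be a positive probability distribution on the vertices of $G=(V,E)$, and let $\Pi=\operatorname{diag}(\pi)$. A weighting $w\in\RR_{\ge0}^E$ is \defn{admissible} if $\sum_{e\ni v}w_e\le\pi(v)$ for all $v$. Let $L_w$ be its weighted Laplacian, and let $\lambda_k(w,\pi)$ be the $k$th-smallest eigenvalue of $\Pi^{-1}L_w$. The \defn{$k$th reweighted eigenvalue} $\lambda_k^*(G,\pi)$ is the maximum of $\lambda_k(w,\pi)$ over admissible $w$. It is at most $2$. We omit $\pi$ when it is uniform.
\end{definition}

\begin{definition}
The \defn{vertex expansion} $\psi(H)$ of a graph $H$ with at least two vertices is the minimum of $|N(A)|/|A|$ over $0<|A|\le|V(H)|/2$. Here $N(A)$ is the set of neighbors of $A$ outside $A$.
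\end{definition}

The easy direction of Cheeger's inequality says that $\psi(G)\gtrsim\lambda_2^*(G)$. Our first result says that on a suitable subgraph, the gap can be replaced by its square root.

\begin{theorem}\label{thm:general}
Let $G$ be an $n$-vertex graph with $\lambda_2^*(G,\pi)>0$, and set $\tilde\lambda=\lambda_2^*(G,\pi)/(\log\log n)^3$. Then $G$ has a subgraph $H$ with
\[
\psi(H)\gtrsim\sqrt{\frac{\tilde\lambda}{\log n}}
\qquad\text{and}\qquad
\psi(H)\,|V(H)|\gtrsim\frac{\tilde\lambda}{\|\pi\|_\infty}.
\]
\end{theorem}

Up to a constant, $\psi(H)|V(H)|$ is a lower bound on the treewidth of $H$. For our second result, define
\[
\Lambda_d(x)=x^{-\frac2{d+1}}(\log x)^{\frac{d-1}{d+1}}.
\]

\begin{theorem}\label{thm:separable}
Let $G$ be a $(\sigma,d)$-separable graph with $n$ vertices, and let $2\le k\le n$. Then
\[
\lambda_k^*(G)\lesssim\Lambda_d(n/k)\,\bigl(\log\log(n/k)\bigr)^3.
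\]
Moreover, every positive probability distribution $\pi$ satisfies
\[
\lambda_k^*(G,\pi)\lesssim(k\|\pi\|_\infty)^{\frac2{d+1}}(\log n)^{\frac{d-1}{d+1}}(\log\log n)^3.
\]
\end{theorem}

The $d$-dimensional grid has $\lambda_k\asymp(k/n)^{2/d}$. Thus $d$-dimensional separators force a Weyl-type bound of dimension $d+1$. The extra dimension and the power of the logarithm are both necessary.

\begin{theorem}\label{thm:lower}
For every $d>1$ there is a $\sigma$ such that the following holds. For every $k\ge2$, there are arbitrarily large $(\sigma,d)$-separable graphs $G$ with $n$ vertices, maximum degree at most five, and $\lambda_k(L_G)\gtrsim\Lambda_d(n/k)$. For $k=2$, the eigenvalue is simple, and the best sweep cut has $\gtrsim n\sqrt{\Lambda_d(n)}$ edges.
\end{theorem}

It follows that neither inequality in Theorem~\ref{thm:general} can be improved by a power of $\log n$. We do not know whether the $\log\log$ factors can be removed. Theorem~\ref{thm:lower} also shows that the $O(1/n)$ bounds of \cite{ST,BLR,KS} cannot be derived from separator sizes alone.

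\subsection{Consequences}

The weighting $w_e=1/(\Delta n)$ is admissible, so $\lambda_k(L_G)\le\Delta\lambda_k^*(G)$. Hence Theorem~\ref{thm:separable} gives the bound in the abstract. It also bounds the normalized Laplacian eigenvalues, which are at most $\lambda_k(L_G)$.

\defn{Recursive spectral partitioning} discards the smaller side of the best sweep cut until at most $\frac23n$ vertices remain. Charging each cut to its discarded side gives the following guarantee, which Table~\ref{tab} compares with earlier bounds.

\begin{corollary}
On a $(\sigma,d)$-separable graph, the number of edges cut by recursive spectral partitioning is
\[
\lesssim\Delta\,n^{\frac d{d+1}}(\log n)^{\frac{d-1}{2d+2}}(\log\log n)^{3/2}.
\]
For $d>1$ and $\Delta=5$, this is optimal apart from the last factor.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Reference & Type & $\lambda_2(L_G)$ & Edges cut\\
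\midrule
Cheeger's inequality & upper bound & $n^{-1/2}$ & $n^{3/4}$\\
Guattery and Miller \cite{GM} & example & $n^{-2/3}$ & $n^{2/3}$\\
\textbf{This paper} & upper bound & $n^{-2/3}(\log n)^{1/3+o(1)}$ & $n^{2/3}(\log n)^{1/6+o(1)}$\\
\textbf{This paper} & example & $n^{-2/3}(\log n)^{1/3}$ & $n^{2/3}(\log n)^{1/6}$\\
\bottomrule
\end{tabular}
\caption{Spectral partitioning on bounded-degree graphs with square-root separators.}
\label{tab}
\end{table}

We also obtain a lower bound on the average return probability of the random walk.

\begin{corollary}
Every $(\sigma,d)$-separable graph of bounded degree satisfies, for all $s\ge1$,
\[
\frac1n\operatorname{tr}e^{-sL_G}\gtrsim s^{-\frac{d+1}2}(\log s)^{-\frac{d-1}2}(\log\log s)^{-\frac{3(d+1)}2}.
\]
\end{corollary}

\begin{proof}
Let $1/x$ be the right-hand side. If $x>n/2$, the eigenvalue $0$ suffices. Otherwise, Theorem~\ref{thm:separable} gives $\lambda_k(L_G)\lesssim1/s$ for $k=\lfloor n/x\rfloor$.
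\end{proof}

\subsection{Technical Overview}

\paragraph{General Graphs}
Like \cite{BLR,KS}, we turn a spectral gap $\lambda$ into a multicommodity flow of small $L_2$-congestion. Those works use duality and a metric embedding, which costs $\log^2n$ in a general graph. We use the net current of the heat equation instead. This is an expander flow in the sense of Arora, Rao, and Vazirani \cite{ARV}. Its congestion is at most the expected occupation of a random walk run for time about $1/\lambda$, but its paths have length only about $\sqrt{\log n/\lambda}$. The length bound comes from the standard entropy-dissipation argument (compare \cite{OV}), and is analogous to the Varopoulos--Carne bound \cite{Car}.

The main difficulty is to round this flow to a subgraph with few vertices. The flow may be very uneven, and small separators need not be cheap with respect to uneven costs \cite{Dvo}. We find a scale at which a part of the flow can be gathered onto disjoint paths in equal portions. We then join these paths by random flow paths.

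\paragraph{Higher Eigenvalues}
We show that a power-law bound on $\lambda_2$ for all large induced subgraphs implies the corresponding bound on $\lambda_k$, with only a constant loss. The proof recursively applies a Cheeger sweep with a buffer, in the spirit of \cite{MMSV}.

\paragraph{Lower Bounds}
Products of a tree and a grid give the exponent $2/(d+1)$ for integer $d$; see \cite{GM}, and \cite{HMT} for related computations. Hypercubes are a known obstruction to expanding subgraphs \cite{MS}. We combine these two constructions to obtain the logarithm and all real $d>1$.

\section{General Graphs}

This section proves Theorem~\ref{thm:general}. Fix an admissible $w$ with $\lambda:=\lambda_2(w,\pi)=\lambda_2^*(G,\pi)$. Write $\pi(f)=\sum_v\pi(v)f(v)$ and $\|f\|^2=\pi(f^2)$. The heat kernel $M_s=\exp(-s\Pi^{-1}L_w)$ is stochastic, reversible with respect to $\pi$, and positive for $s>0$. It satisfies
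\begin{equation}\label{eq:mix}
\|M_sf-\pi(f)\|\le e^{-\lambda s}\|f\|.
\end{equation}

\begin{definition}
A \defn{flow} $\Phi$ assigns a value $\Phi(P)\ge0$ to each directed path $P$ of $G$, including the one-vertex paths. It \defn{uses} $P$ if $\Phi(P)>0$. We write $|\Phi|$ for the total value, $c_\Phi(v)$ for the total value of the paths containing $v$, and $e_\Phi(v)$ for the total value of the paths ending at $v$. A flow $\Psi\le\Phi$ is a \defn{subflow}. Two paths \defn{meet} if they share a vertex.
\end{definition}

\begin{lemma}[Heat flow]\label{lem:heat}
Let $T\ge1$. For each $x\in V$, there is a probability distribution $F_x$ on paths starting at $x$ whose last vertex has law $M_T(x,\cdot)$, such that $F=\sum_x\pi(x)F_x$ satisfies
\[
c_F(v)\le2T\pi(v)\quad\text{for all }v,
\qquad
\sum_v\frac{c_F(v)^2}{\pi(v)}\le4T\log n.
\]
\end{lemma}

If $n$ is bounded, a single edge satisfies Theorem~\ref{thm:general}. We therefore assume that $n$ exceeds a large absolute constant. Set
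\[
\delta=\frac1{300},\quad \ell=\log\log n,\quad T=\frac{2\ell}\lambda,\quad
\mu_0=2T\|\pi\|_\infty,\quad R=2\delta^{-4}\sqrt{T\log n},
\]
and take $F$ from Lemma~\ref{lem:heat}. Then $e_F=\pi$, and
\begin{equation}\label{eq:F}
c_F\le\mu_0,\qquad \sum_vc_F(v)^2\le2\mu_0\log n,\qquad \sum_vc_F(v)\le2\sqrt{T\log n},
\end{equation}
where the last bound uses Cauchy--Schwarz. Call a path \defn{short} if it has at most $R$ vertices. By Markov's inequality, the short paths have total $F$-value at least $1-\delta^4$.

The next proposition either rounds a large subflow of $F$ to a subgraph, or reduces its congestion.

\begin{proposition}[Rounding]\label{prop:round}
Let $F'\le F$ use only short paths. Suppose that $|F'|\ge1-\eta$ and $c_{F'}\le\mu$, where $\eta\le\delta^2$ and $\mu\ge\mu_0/\log^2n$. Let $J\le4\log n$ be a positive integer, and set $K=J/\delta^3$. Then one of the following holds.
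\begin{enumerate}
\item[(a)] For some $t\ge1/(K^2\mu)$, there is a subgraph $H_0$ with $\tw(H_0)+1\gtrsim t$ and $|V(H_0)|\lesssim\ell Rt$.
\item[(b)] Some $F''\le F'$ has $|F''|\ge1-2\eta/\delta-\delta^3$ and $c_{F''}\le2^{-J}K\mu$.
\end{enumerate}
\end{proposition}

We defer both proofs. We also need two known facts about treewidth, of which the first is standard.

\begin{lemma}\label{lem:tw}
Let $H$ be a graph.
\begin{enumerate}
\item[(i)] For all nonnegative vertex weights with sum $1$, there is a set $S$ of at most $\tw(H)+1$ vertices such that each component of $H-S$ has weight at most $\frac12$.
\item[(ii)] \textup{(Dvo\v r\'ak and Norin \cite{DN19})} If every subgraph of $H$ has a balanced separator of size at most $s$, then $\tw(H)\le15s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A single edge suffices whenever $\tilde\lambda/\|\pi\|_\infty\lesssim1$. In particular, we may assume $\mu_0\le1$.

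Apply Proposition~\ref{prop:round} to the short paths of $F$, with $\eta=\delta^4$, $\mu=\mu_0$, and $J=\lceil5\ell\rceil$. Outcome (a) gives $t\gtrsim1/(\ell^2\mu_0)$. Outcome (b) gives a subflow of value at least $1-\delta^2$ and congestion at most $\mu_0/\log^2n$.

In the latter case, apply the proposition to this subflow, with $\eta=\delta^2$, $\mu=\mu_0/\log^2n$, and $J=\lceil3\log n\rceil$. Outcome (b) would now give a flow of value at least $\frac12$ with congestion below $1/(2n)$ at every vertex, which is impossible. So (a) holds, with $t\gtrsim1/\mu_0$.

In both cases, we have a subgraph $H_0$ with
\[
\tw(H_0)+1\gtrsim t\gtrsim\frac{\tilde\lambda}{\|\pi\|_\infty},
\qquad
|V(H_0)|\lesssim\ell Rt\lesssim t\sqrt{\frac{\log n}{\tilde\lambda}}.
\]
If $\tw(H_0)<30$, a single edge again suffices. Otherwise, let $s=\tw(H_0)/15$. By Lemma~\ref{lem:tw}(ii), some subgraph $H_1\subseteq H_0$, say with $m\ge2$ vertices, has no balanced separator of size less than $s$.

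Start from $H_1$. While the current graph has more than $\frac23m$ vertices and expansion less than $s/m$, choose a set $A$ witnessing this and delete $A\cup N(A)$. If the number of vertices fell to $\frac23m$ or below, the union of the sets $N(A)$ would be a balanced separator of $H_1$ of size less than $s$. Hence the process ends at a graph $H$ with $|V(H)|>\frac23m$ and $\psi(H)\ge s/m\ge s/|V(H_0)|$. This graph satisfies both inequalities.
\end{proof}

\subsection{A Proof of the Heat Flow Bound}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Let $p^x_s(u)=M_s(x,u)/\pi(u)$. Then $\sum_x\pi(x)p^x_s(u)=1$, and
\[
\pi(u)\,\partial_sp^x_s(u)=-\sum_vw_{uv}\bigl(p^x_s(u)-p^x_s(v)\bigr).
\]
On each arc $(u,v)$, place the current
\[
j_x(u,v)=\int_0^Tw_{uv}\bigl(p^x_s(u)-p^x_s(v)\bigr)^+\,ds.
\]
The net current out of $u$ is $\mathbf 1[u=x]-M_T(x,u)$. Decompose $j_x$ into paths from $x$ and cycles, discard the cycles, and give the one-vertex path $x$ the value $M_T(x,x)$. This defines $F_x$. A path containing $u$ either ends there or leaves along an arc. Hence
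\[
c_F(u)\le\pi(u)+y(u),\qquad\text{where }y(u)=\sum_x\pi(x)\sum_vj_x(u,v).
\]
Admissibility gives
\begin{equation}\label{eq:occupation}
y(u)\le\sum_x\pi(x)\int_0^T\sum_vw_{uv}\,p^x_s(u)\,ds\le T\pi(u),
\end{equation}
which proves the first bound.

By Cauchy--Schwarz and the second inequality in \eqref{eq:occupation},
\[
\frac{y(u)^2}{T\pi(u)}\le\sum_x\pi(x)\int_0^T\sum_vw_{uv}
\frac{\bigl((p^x_s(u)-p^x_s(v))^+\bigr)^2}{p^x_s(u)}\,ds.
\]
The entropy $h_x(s)=\pi(p^x_s\ln p^x_s)$ is nonnegative, starts at $h_x(0)=\ln(1/\pi(x))$, and satisfies
\[
-h_x'(s)=\sum_{uv\in E}w_{uv}\bigl(p^x_s(u)-p^x_s(v)\bigr)\ln\frac{p^x_s(u)}{p^x_s(v)}.
\]
For $a>b>0$ we have $(a-b)^2/a\le(a-b)\ln(a/b)$. Summing over $u$ therefore gives
\[
\sum_u\frac{y(u)^2}{\pi(u)}\le T\sum_x\pi(x)\bigl(h_x(0)-h_x(T)\bigr)\le T\ln n.
\]
Thus $\sum_uc_F(u)^2/\pi(u)\le2+2T\ln n\le4T\log n$.
\end{proof}

\subsection{A Proof of the Rounding Step}

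\begin{definition}
A flow $\Phi$ is \defn{$b$-sparse} if each path that it uses meets paths of total $\Phi$-value at most $b$. It is \defn{$b$-anchored} if $\Phi=\Phi_1+\dots+\Phi_\tau$ for some $\tau\ge0$, where $b\le|\Phi_i|\le3b$, and there are vertex-disjoint short paths $Q_1,\dots,Q_\tau$ such that every path used by $\Phi_i$ meets $Q_i$.
\end{definition}

A $b$-sparse flow has congestion at most $b$, and its subflows are $b$-sparse.

\begin{lemma}\label{lem:anchor}
A flow that uses only short paths and has congestion at most $2b$ is the sum of a $b$-anchored flow and a $b$-sparse flow.
\end{lemma}

\begin{proof}
Suppose that the remaining flow is not $b$-sparse. Among the subpaths of the paths it uses, choose a minimal one $Q_i$ that meets remaining paths of total value more than $b$. By minimality and the congestion bound, this value is at most $3b$. Move all remaining paths that meet $Q_i$ into $\Phi_i$, and repeat. The paths that are left avoid $Q_i$, so every later choice is disjoint from $Q_i$.
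\end{proof}

A \defn{sample} from a flow $\Theta$ with $|\Theta|\le1$ equals $P$ with probability $\Theta(P)$, and is empty with probability $1-|\Theta|$. Set $\kappa=\lceil4\ell/\delta\rceil$. In a sequence of samples, a sample is \defn{crowded} if one of its vertices lies on at least $\kappa$ of the others.

\begin{lemma}\label{lem:crowd}
Let $0<\beta\le1$, $|\Theta|\le1$, and $c_\Theta\le2\beta$. Suppose that $\Theta$ is $2\beta$-sparse, or that $\sum_vc_\Theta(v)^2\le\beta\log^8n$. Among $N=\lceil\ell/\beta\rceil$ independent samples from $\Theta$, each is crowded with probability at most $\delta$.
\end{lemma}

\begin{proof}
We have $2\beta N\le4\ell\le\delta\kappa$. In the first case, a sample meets at most $2\beta N$ others in expectation, and Markov's inequality applies. In the second case, a union bound shows that the probability is at most
\[
\sum_vc_\Theta(v)\Bigl(\frac{eNc_\Theta(v)}\kappa\Bigr)^\kappa
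\le(e\delta)^\kappa\sum_v\frac{c_\Theta(v)^2}{2\beta}
\le e^{-\kappa}\log^8n\le\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
\emph{Choosing a scale.}
Call $x$ \defn{good} if the paths starting at $x$ have total $F'$-value at least $(1-\delta)\pi(x)$. The other vertices have total measure at most $\eta/\delta\le\delta$. Call a flow $\Phi$ \defn{eligible} if $\Phi\le KF'$, $e_\Phi\le\pi$, and $e_\Phi$ is supported on good vertices.

Let $b_j=2^{-j}K\mu$. Every eligible flow has \defn{level} $1$, and for $j\ge2$ it has level $j$ if it is also $b_{j-1}$-sparse. A flow of level $j$ has congestion at most $2b_j$, and its subflows also have level $j$. Call $j$ \defn{rich} if some $b_j$-anchored flow of level $j$ has value at least $1/K$. Repeated use of Lemma~\ref{lem:anchor} gives the following.
\begin{itemize}
\item[($*$)] If $j\le J+1$ and none of $1,\dots,j-1$ is rich, then every eligible flow $\Phi$ has a subflow of level $j$ and value at least $|\Phi|-\delta^3$.
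\end{itemize}

Suppose that none of $1,\dots,J$ is rich. The part of $F'$ that ends at good vertices is eligible and has value at least $1-\eta-\eta/\delta$. Applying ($*$) with $j=J+1$ gives outcome (b).

Otherwise, let $j\le J$ be the first rich index. Let it be witnessed by $\Phi=\Phi_1+\dots+\Phi_\tau$ and $Q_1,\dots,Q_\tau$. Set
\[
a=|\Phi|\in[1/K,1],\qquad \beta=b_j/a,\qquad t=1/\beta,\qquad m_i=|\Phi_i|/a.
\]
Then $t\ge1/(K^2\mu)$. The $m_i$ lie in $[\beta,3\beta]$ and sum to $1$, so $1\le\tau\le t$.

\medskip\emph{Legs.}
Define $f_i(v)=e_{\Phi_i}(v)/(a\pi(v))$ and $g_i=M_Tf_i$. For $I\subseteq[\tau]$, write $m_I$, $f_I$, and $g_I$ for the sums over $i\in I$. Let $f=f_{[\tau]}$ and $g=g_{[\tau]}$. Since $0\le f_I\le K$ and $\pi(f_I)=m_I\le1$, inequality \eqref{eq:mix} gives
\begin{equation}\label{eq:flat}
\pi(|g_I-m_I|)\le e^{-2\ell}\sqrt K\le\delta.
\end{equation}

A \defn{leg} is a random triple $(i,P,P')$. Its index $i$ and first path $P$ are chosen with probability $\Phi_i(P)/a$. Its second path $P'$ is drawn from $F_x$, where $x$ is the last vertex of $P$. By reversibility, the leg has index $i$ and ends at $z$ with probability $\pi(z)g_i(z)$.

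The second path has law $\widehat F(P')=f(x)F(P')$, where $x$ is its first vertex. Consider the subflow $P'\mapsto f(x)F'(P')$ of $\widehat F$. It is at most $KF'$, and it has value at least $1-\delta$ because $f$ is supported on good vertices. The value that ends at $z$ is at most $\pi(z)g(z)$.

Scale the paths of this subflow down so that at most $\pi(z)$ ends at each $z$. By \eqref{eq:flat}, this loses at most $\delta$. Then discard the paths whose last vertex is not good, which loses at most another $\delta$. The result is eligible. By ($*$), there is therefore a flow $\Psi\le\widehat F$ of level $j$ with $|\Psi|\ge1-4\delta$. We \defn{accept} a leg with probability $\Psi(P')/\widehat F(P')$. Its second path, regarded as empty when the leg is not accepted, is then a sample from $\Psi$.

Both $\Phi/a$ and $\Psi$ satisfy the hypotheses of Lemma~\ref{lem:crowd}. Indeed, both have congestion at most $2\beta$, and both are $2\beta$-sparse if $j\ge2$. If $j=1$, then $\beta\ge\mu\ge\mu_0/\log^2n$. Since both flows are at most $K^2F$, \eqref{eq:F} then bounds their sums of squared congestions by $2K^4\mu_0\log n\le\beta\log^8n$.

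\medskip\emph{Links.}
To draw a \defn{link}, choose $z$ with probability $\pi(z)g(z)$, and draw two independent legs conditioned to end at $z$. Each of the two has the law of an unconditioned leg. If their indices are $i$ and $i'$, then the union of their four paths is connected and meets both $Q_i$ and $Q_{i'}$.

A link \defn{touches} $I$ if at least one of its legs has index in $I$. This has probability at most $2m_I$. It \defn{crosses} $I$ if exactly one does. By \eqref{eq:flat}, this has probability
\[
\pi\Bigl(\frac{2g_I\,g_{[\tau]\setminus I}}g\Bigr)
\ge\pi\bigl(\min\{g_I,g_{[\tau]\setminus I}\}\bigr)
\ge\min\{m_I,1-m_I\}-2\delta.
\]

Draw $N=\lceil\ell t\rceil$ independent links. Their paths form four sequences, each consisting of $N$ independent samples from $\Phi/a$ or from $\Psi$. A link is \defn{clean} if both legs are accepted and none of its paths is crowded in its own sequence. A link fails to be clean with probability at most $12\delta$. So with probability at least $\frac12$, all but $24\delta N$ links are clean.

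We apply Hoeffding's inequality, with error $\delta N$, to the numbers of links that touch and that cross each $I$. The total failure probability is at most $2^{\tau+1}e^{-2\delta^2N}<\frac12$, since $N\ge\ell\tau$. Hence there is an outcome in which:
\begin{enumerate}
\item every $I$ with $\frac15\le m_I\le\frac12$ is crossed by at least $(\frac15-27\delta)N=0.11N$ clean links;
\item every $I$ is touched by at most $(2m_I+\delta)N$ links.
\end{enumerate}
By the definition of crowding, each vertex lies on at most $4\kappa$ clean links.

\medskip\emph{The subgraph.}
Let $H_0$ be the union of the paths $Q_i$ and the paths of the clean links. All of these paths are short, so $|V(H_0)|\le(\tau+4N)R\lesssim\ell Rt$.

Put weight $m_i$ on one vertex of each $Q_i$, and take $S$ from Lemma~\ref{lem:tw}(i). It remains to show that $|S|\gtrsim t$, so assume $|S|\le t/600$. The paths $Q_i$ are disjoint. Hence $I_0=\{i:Q_i\cap S\ne\emptyset\}$ has $m_{I_0}\le3\beta|S|\le1/200$, and at most $0.02N$ links touch $I_0$.

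Every other $Q_i$ lies inside a component of $H_0-S$, and each component has weight at most $\frac12$. We can therefore choose a union of components such that the set $I$ of indices of the $Q_i$ inside it has $\frac15\le m_I\le\frac12$. At least $0.09N$ clean links cross $I$ without touching $I_0$. Each of them joins two different components of $H_0-S$, and so contains a vertex of $S$. Thus $|S|\ge0.09N/(4\kappa)\gtrsim t$, which gives outcome (a).
\end{proof}

\section{Graphs with Sublinear Separators}

This section proves Theorem~\ref{thm:separable}. For an admissible $w$ and a set $U\subseteq V$, write
\[
\EE_U(f)=\sum_{uv\in E(G[U])}w_{uv}\bigl(f(u)-f(v)\bigr)^2.
\]
Let $\lambda_2(U)$ be the second eigenvalue of this form relative to $\sum_{v\in U}\pi(v)f(v)^2$. Dividing $w$ and $\pi$ by $\pi(U)$ shows that $\lambda_2(U)\le\lambda_2^*(G[U],\pi|_U/\pi(U))$.

\begin{proposition}[Lifting]\label{prop:lift}
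Let $\alpha,\Lambda>0$ and $k\|\pi\|_\infty\le\frac12$. Suppose that $\lambda_2(U)\le\Lambda\,(2k\pi(U))^{-\alpha}$ whenever $\pi(U)>1/(2k)$. Then $\lambda_k(w,\pi)\le C_\alpha\Lambda$, where $C_\alpha$ depends only on $\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
We first bound the second eigenvalue, which we may assume is positive. Take $H$ from Theorem~\ref{thm:general}, let $m=|V(H)|$, and let $S$ be a smallest balanced separator of $H$.

We claim that $\psi(H)\lesssim|S|/m$. If $|S|\ge m/6$, this follows from $\psi(H)\le2$. Otherwise, some union of components of $H-S$ has between $m/6$ and $m/2$ vertices, and its neighbors lie in $S$.

Separability now gives $m\lesssim\psi(H)^{-d}$, so
\[
\frac{\tilde\lambda}{\|\pi\|_\infty}\lesssim\psi(H)\,m\lesssim\psi(H)^{-(d-1)}
\lesssim\Bigl(\frac{\log n}{\tilde\lambda}\Bigr)^{\frac{d-1}2}.
\]
Rearranging, we get
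\begin{equation}\label{eq:second}
\lambda_2^*(G,\pi)\lesssim\|\pi\|_\infty^{\frac2{d+1}}(\log n)^{\frac{d-1}{d+1}}(\log\log n)^3.
\end{equation}

Now consider general $k$. Both claims are trivial if $k\|\pi\|_\infty>\frac12$. Otherwise, fix an admissible $w$ and apply \eqref{eq:second} to each $G[U]$ with $\pi(U)>1/(2k)$. The normalized measure on $U$ has maximum at most $2k\|\pi\|_\infty/(2k\pi(U))$. So Proposition~\ref{prop:lift} with $\alpha=2/(d+1)$ gives the bound for general $\pi$.

For uniform $\pi$, write $|U|=yn/(2k)$ with $y>1$. Then \eqref{eq:second} gives
\[
\lambda_2(U)\lesssim\Lambda_d(|U|)(\log\log|U|)^3
\lesssim\Lambda_d(n/k)\bigl(\log\log(n/k)\bigr)^3\,y^{-\frac1{d+1}},
\]
and we apply Proposition~\ref{prop:lift} with $\alpha=1/(d+1)$.
\end{proof}

\subsection{Lifting to Higher Eigenvalues}

\begin{lemma}\label{lem:split}
Let $|U|\ge2$, $0<\eta\le1$, and $\theta>0$, and suppose that $\lambda_2(U)\le\theta$. There are a nonempty $A\subset U$ with $\pi(A)\le\pi(U)/2$ and a function $g:U\to[-1,1]$ such that $g\ge0$ on $A$, $g\le0$ on $U\setminus A$, and
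\[
\pi(\{|g|<1\})\le\eta\,\pi(A),\qquad \EE_U(g)\le\frac{192\,\theta}\eta\,\pi(A).
\]
\end{lemma}

\begin{proof}
Take a second eigenfunction that is orthogonal to the constants. One of its positive and negative parts is a nonzero function $f\ge0$ whose support has measure at most $\pi(U)/2$. It satisfies $\EE_U(f)\le\theta\|f\|^2$.

Let $\gamma=\eta/16$. For $0<s<\max f$, let $A_s=\{f>s\}$, and let $g_s$ be $(f-s)/(\gamma s)$ truncated to $[-1,1]$. We integrate over this range of $s$ against $2s\,ds$. First, $\int\pi(A_s)\,2s\,ds=\|f\|^2$. Next, $|g_s(v)|<1$ only if $f(v)/(1+\gamma)<s<f(v)/(1-\gamma)$, so
\[
\int\pi(\{|g_s|<1\})\,2s\,ds\le8\gamma\|f\|^2.
\]
Finally, if $f(u)>f(v)$, then Cauchy--Schwarz gives
\[
\bigl(g_s(u)-g_s(v)\bigr)^2\le\frac{f(u)-f(v)}{\gamma^2s^2}\int_{f(v)}^{f(u)}\mathbf 1\bigl[|r-s|<\gamma s\bigr]\,dr.
\]
Therefore
\[
\int\EE_U(g_s)\,2s\,ds\le\frac2{\gamma^2}\ln\Bigl(\frac{1+\gamma}{1-\gamma}\Bigr)\EE_U(f)\le\frac{6\theta}\gamma\|f\|^2.
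\]
It follows that some $s$ satisfies
\[
\frac{\pi(\{|g_s|<1\})}{16\gamma}+\frac{\gamma\,\EE_U(g_s)}{12\theta}\le\pi(A_s).
\]
Take $A=A_s$ and $g=g_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Let $C=1/(1-2^{-\alpha/2})$ and $r_U=(2k\pi(U))^{-\alpha/2}$. Starting from $V$, split every part $U$ with $\pi(U)>1/(2k)$ into $A_U$ and $U\setminus A_U$. To do so, use Lemma~\ref{lem:split} with $\theta=\Lambda r_U^2$ and $\eta=r_U/(4C)$, and call the resulting function $g_U$. Every such $U$ has at least two vertices, since $\|\pi\|_\infty\le1/(2k)$.

For a fixed $v$, the sets $U$ with $v\in A_U$ form a chain in which the measure at least halves at each step. Their values $r_U<1$ thus sum to at most $C$. Hence $\sum_Ur_U\pi(A_U)\le C$, and
\[
\sum_U\pi(\{|g_U|<1\})\le\frac14,\qquad \sum_U\EE_U(g_U)\le Z:=768C^2\Lambda.
\]

Let $\varphi(v)$ be the minimum of $|g_U(v)|$ over the split sets $U$ that contain $v$. For each final part $X$, let $\varphi_X=\varphi\mathbf 1_X$. Then $\sum_X\|\varphi_X\|^2\ge\frac34$.

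We claim that $\sum_X\EE_V(\varphi_X)\le Z$. If the ends of an edge $uv$ lie in the same final part, then $|\varphi(u)-\varphi(v)|\le|g_U(u)-g_U(v)|$ for some $U$. Otherwise, some $U$ separates them. In that case, the signs of $g_U$ give $\varphi(u)^2+\varphi(v)^2\le(g_U(u)-g_U(v))^2$. This proves the claim.

The parts with $\EE_V(\varphi_X)>4Z\|\varphi_X\|^2$ contribute at most $\frac14$ to $\sum_X\|\varphi_X\|^2$, and each single part contributes at most $1/(2k)$. So at least $k$ of the functions $\varphi_X$ are nonzero and have Rayleigh quotient at most $4Z$. Their supports are disjoint, so each edge meets at most two of them. Every function in their span therefore has Rayleigh quotient at most $8Z$, and the Courant--Fischer theorem finishes the proof.
\end{proof}

\appendix
\section{Lower Bounds}

We prove Theorem~\ref{thm:lower}. Fix $d>1$, and let $X$ be a $3$-regular graph on $[D]$ with $\lambda_2(L_X)\gtrsim1$, where $D$ is large.

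Define a $4$-regular graph $\Gamma$ on $\{0,1\}^D\times[D]$ as follows. Join $(x,i)$ to $(x,i')$ whenever $ii'\in E(X)$. Also join $(x,i)$ to $(x\oplus e_i,i)$, and say that this edge \defn{flips} $i$. Using Vizing's theorem, properly color the edges of $\Gamma$ with the residues modulo $5$.

Let $q=5\lceil C_0\sqrt D\rceil$ for a large absolute constant $C_0$. Let $B$ be a complete binary tree with root $o$ and $r$ vertices, where $r$ is chosen so that
\begin{equation}\label{eq:param}
(Dr)^{d-1}\asymp q2^D.
\end{equation}
The graph $G$ has vertex set $V(\Gamma)\times V(B)\times[qr]$. We call the last coordinate the \defn{height}, and call the $q$ heights divisible by $r$ \defn{special}. There are three kinds of edges:
\begin{itemize}
\item \defn{vertical edges} from $(u,b,h)$ to $(u,b,h+1)$;
\item \defn{tree edges} from $(u,b,h)$ to $(u,b',h)$, for $bb'\in E(B)$ and special $h$;
\item \defn{rungs} from $(u,o,ar)$ to $(u',o,ar)$, for $uu'\in E(\Gamma)$ of color $a\bmod5$.
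\end{itemize}
The maximum degree is at most five, and $n=D2^Dqr^2$.

\begin{lemma}\label{lem:gap}
The eigenvalue $\lambda_2(L_G)\asymp1/(Dr^2)$ is simple, and its eigenvector is a strictly monotone function of the height.
\end{lemma}

\begin{proof}
We first show that $\lambda_2(L_\Gamma)\gtrsim1/D$. The Fourier transform in $x$ splits $L_\Gamma$ into the blocks $L_X+2\operatorname{diag}(\mathbf 1_S)$ for $S\subseteq[D]$. The block with $S=\emptyset$ is $L_X$. If $i\in S$ and $g\in\RR^D$ has mean $\bar g$, then
\[
\|g\|_2^2\le(1+2D)\|g-\bar g\|_2^2+2Dg(i)^2\lesssim D\bigl(g^\top L_Xg+2g(i)^2\bigr),
\]
as required.

The functions of the height form an invariant subspace of $L_G$. On it, $L_G$ acts as the Laplacian of a path with $qr$ vertices. The second eigenvalue of this path is simple and of order $(qr)^{-2}$, and its eigenvector is strictly monotone. Since $C_0$ is large, it suffices to prove the following: every $f$ that sums to zero at each height has Rayleigh quotient $\gtrsim1/(Dr^2)$, with a constant independent of $q$.

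Divide the heights into slabs of $5r$ consecutive values, and fix one slab. For $u\in V(\Gamma)$, let $C_u$ be the set of the $5r^2$ vertices $(u,\cdot,\cdot)$ in this slab. Let $\bar f(u)$ be the mean of $f$ on $C_u$. Let $E_u$ and $E_*$ be the sums of the squared differences of $f$ over the edges inside $C_u$ and inside the slab, respectively.

Every function $g$ on $B$ satisfies
\[
\sum_b\bigl(g(b)-g(o)\bigr)^2\le(r+1)\sum_{bb'\in E(B)}\bigl(g(b)-g(b')\bigr)^2.
\]
As in \cite{KS}, this follows from Cauchy--Schwarz along the paths from $o$, with weight $2^j$ on the edges that enter depth $j$. Apply this at a special height $h$ of the slab, and apply Cauchy--Schwarz along the vertical paths. We get $\sum_{v\in C_u}(f(v)-f(u,o,h))^2\lesssim r^2E_u$. Consequently,
\[
\sum_{v\in C_u}\bigl(f(v)-\bar f(u)\bigr)^2\lesssim r^2E_u,
\qquad
\bigl(\bar f(u)-f(u,o,h)\bigr)^2\lesssim E_u.
\]
Every edge of $\Gamma$ appears as a rung in the slab, so $\bar f^\top L_\Gamma\bar f\lesssim E_*$. Since $\bar f$ sums to zero, $\sum_u\bar f(u)^2\lesssim DE_*$. Hence the sum of $f^2$ over the slab is $\lesssim Dr^2E_*$. Summing over the slabs proves the claim.
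\end{proof}

\begin{lemma}\label{lem:sep}
Every $m$-vertex subgraph $H$ of $G$ has $\tw(H)\lesssim m^{1-1/d}$.
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most one preserves $\max\{\tw(H),1\}$. We may therefore assume that $H$ is nonempty and has minimum degree at least two.

A \defn{segment} is a vertical path between consecutive special heights. Every vertical edge of $H$ lies in a segment that is contained in $H$. The tree edges and rungs of $G$ form a forest with at most one rung per component. If such a component meets $H$, then some vertex of $H$ has degree at most one within it, and so is the end of a segment in $H$. It follows that $m\ge r$, and that $H$ has at most $2m/(r-1)$ rungs.

Sort the coordinates $i\in[D]$ by increasing number of rungs of $H$ that flip $i$. Order $\{0,1\}^D$ lexicographically, reading the coordinates in this order. For each $x$, form a bag $W_x$ that contains:
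\begin{itemize}
\item the $qD$ vertices $((x,i),o,h)$ with $h$ special;
\item both ends of each rung of $H$ that joins distinct $x'$ and $x''$ with $x'\le x\le x''$.
\end{itemize}
These bags cover all rungs of $H$, and the bags that contain a given vertex are consecutive.

If a rung in the second item flips the $j$th coordinate of our order, then $x'$ and $x''$ agree with $x$ in the first $j-1$ coordinates. There are at most $q2^{D-j}$ such rungs. Also, the first $j$ coordinates account for at most a $j/D$ fraction of the rungs of $H$. So for every $0\le j\le D$,
\begin{equation}\label{eq:bag}
|W_x|\lesssim qD+\frac{jm}{Dr}+q2^{D-j}.
\end{equation}

For $u=(x,i)$, the subgraph on the vertices $(u,\cdot,\cdot)$ has a tree decomposition of width $O(q)$ modeled on $B$. The bag of $b$ contains the vertices at special heights over $b$ and over its parent, and the segments are added using bags of size three. Attach the bag of $o$ to $W_x$. This shows that the right-hand side of \eqref{eq:bag} also bounds $\tw(H)$.

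Let $m_0=(Dr)^d$, so that $q2^D\asymp m_0^{1-1/d}$ by \eqref{eq:param}. If $m\ge m_0$, take $j=0$. Otherwise, take $j=\min\{D,\lceil\log_2(m_0/m)\rceil\}$, which gives
\[
\tw(H)\lesssim qD+m_0^{1-1/d}\,\frac m{m_0}\log\frac{m_0}m\lesssim qD+m^{1-1/d}.
\]
Finally, $qD\lesssim r^{1-1/d}\le m^{1-1/d}$, because $r$ is exponential in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:sep} and~\ref{lem:tw}(i), the graph $G$ is $(\sigma,d)$-separable for some $\sigma$ that depends only on $d$. By \eqref{eq:param}, we have $nD\asymp(Dr)^{d+1}$ and $D\asymp\log n$. Lemma~\ref{lem:gap} therefore gives
\[
\lambda_2(L_G)\asymp\frac D{(Dr)^2}\asymp\Lambda_d(n).
\]

The sweep orders the vertices by height, with ties broken arbitrarily. A sweep cut with one side inside the top or bottom height has ratio at least $1$. It is not the best one, since the cut at the middle height has ratio $O(1/(qr))$. Every other sweep cut separates the top height from the bottom height. It thus cuts each of the $n/(qr)\asymp n\sqrt{\Lambda_d(n)}$ maximal vertical paths.

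For general $k$, connect $k-1$ copies of $G$ in a chain by bridges between distinct vertices of height $1$. Bridges do not raise the treewidth of a subgraph beyond the maximum of $1$ and the treewidths of its pieces. So the new graph is still separable, with $\sigma$ independent of $k$. The disjoint union of the copies has $k$th eigenvalue $\lambda_2(L_G)$, and adding edges does not decrease Laplacian eigenvalues. The new graph has $n'=(k-1)n$ vertices and $\Lambda_d(n'/k)\asymp\Lambda_d(n)$, which completes the proof.
\end{proof}

\end{document}
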